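\documentclass[12pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\mathfrak{M}_\nu}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cpt}{\hookrightarrow\hookrightarrow}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Div}{Div}

\begin{document}
\title{Homogenization in fractional elasticity with coefficients that are measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
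\maketitle

\begin{abstract}
We study the equations of fractional elasticity of order $\alpha\in(0,1]$ with coefficients that are only bounded and measurable in space and time. Well-posedness and compactness with respect to homogenization hold whenever the relative oscillation in time of the viscosity stays below $\sin(\alpha\pi/2)$. The limit law consists of an instantaneous viscosity and a memory kernel with an explicit majorant. For local coefficients it is local in space, and the domain is arbitrary. For $\alpha<1$ and in dimension at least two the threshold is exact: compactness fails at this value and above it.
\end{abstract}

\noindent{\footnotesize\textbf{Mathematics subject classification:} 35B27, 35Q74, 35R11, 74Q15}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

A fine mixture of Kelvin--Voigt materials behaves like a material with memory, see \cite{FS,Tar} and, for coefficients that are differentiable in time, \cite{AKPS}. For Kelvin--Voigt laws of fractional order $\alpha$, Waurick \cite[Theorem 3.1]{W14} proved that every suitably bounded sequence of coefficients has a subsequence along which the solutions converge weakly to the solution of an equation with memory. His hypotheses are that $\alpha\in[1/2,1]$, that the coefficients are independent of time, and that the energy space embeds compactly into $L_2$.

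The time-independent theory has since been carried much further. There is a continuity theorem in the Schur topology \cite{BSW} (see also \cite{BW}), a $G$-compactness theorem without compact embeddings, at the price of possibly unbounded limit laws \cite{BEW}, and there are error estimates for periodic media in one dimension \cite{CW}. Less is known for time-dependent coefficients. The convergence theorem of \cite{W13} (see also \cite{W16}) needs bounded commutators with the time derivative, that is, a uniform Lipschitz bound in time. The compactness theorem for Friedrichs systems \cite{BEWF} admits time dependence, but it needs an accretive operator and describes the limit by operator bounds only. Coefficients that are merely measurable in time are classical for parabolic equations \cite{ZKO}, which correspond to $\alpha=1$ and vanishing elastic part. We know of no such homogenization result for $\alpha<1$.

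Let $\Omega\subseteq\R^d$ be open, let $\partial_0$ be the time derivative and $\eps(u)$ the symmetrized gradient of the displacement $u$. The equations considered here are
\begin{equation}\label{eq:0}
 \mu(x)\partial_0^2u-\Div T=f,\qquad T=C(t,x)\eps(u)+D(t,x)\partial_0^\alpha\eps(u),
\end{equation}
with density $\mu$, stress $T$ and force $f$. The elastic tensor $C$ is any bounded measurable field. A symmetric viscosity tensor $D$ is assumed to satisfy
\begin{equation}\label{eq:q}
 (1-q)B\le D\le(1+q)B,\qquad q<\sin(\alpha\pi/2),
\end{equation}
for some uniformly positive, bounded $B$ that is Lipschitz in time and arbitrary in space. So only the rough part of the time dependence is restricted. It may change the viscosity by any factor below
\[
 \frac{1+\sin(\alpha\pi/2)}{1-\sin(\alpha\pi/2)},
\]
which is $3+2\sqrt2$ for $\alpha=1/2$ and infinite for $\alpha=1$.

We first show that \eqref{eq:0} is well-posed under \eqref{eq:q}. Neither of the usual energy estimates is available. Testing with $\partial_0u$ requires regularity of $D$ in time, and testing with $\partial_0^\alpha u$ produces $\partial_0^{2-\alpha}$, which is not accretive for $\alpha<1$. For time-independent coefficients see \cite{W14} and \cite[Theorem 4.1]{PTW}. For scalar fractional wave equations, Dong and Liu \cite{DL} proved solvability when the coefficients have sufficiently small mean oscillation in $(t,x)$.

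We then consider sequences $(\mu_n,C_n,D_n)_n$, which may oscillate on any scales in space and time. Our main result, Theorem \ref{thm:main}, gives a subsequence along which displacements and stresses converge to those of the law
\begin{equation}\label{eq:lim}
 T(t,x)=D(t,x)\partial_0^\alpha\eps(u)(t,x)+\int_{-\infty}^tK(t,r,x)\,\partial_0^\alpha\eps(u)(r,x)\dd r,
\end{equation}
where $K(t,r,x)=O((t-r)^{\alpha-1})$ for bounded $t-r$. The limit does not depend on the boundary conditions, and nothing is assumed about $\Omega$. Under the compact embedding of \cite{W14}, operators that are non-local in space are admitted too, and displacement and velocity converge in operator norm. Finally, Theorem \ref{thm:sharp} shows that for $d\ge2$ the statement is false for every $q\in[\sin(\alpha\pi/2),1)$.

Several ideas are borrowed. The functional analytic setting and the Neumann expansion of the memory are those of \cite{W14}. Recovering coercivity by a Fourier multiplier in time goes back to Kaplan \cite{Kap}, and the constant in \eqref{eq:q} is the one suggested by the circle criterion of control theory \cite{Zam}. Correctors with a zero order term come from stochastic homogenization \cite{PV}; here that term is sent to infinity. The inequalities that define our class of laws are modelled on those of Murat and Tartar \cite{Tar}. Instability through time-periodic coefficients was used for the wave equation in \cite{CDS}.

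\section{Setting}

Hilbert spaces are complex and separable, and scalar products are antilinear in the first argument. We write $\kappa$ for constants whose value may change. For the following facts see \cite{STW}.

For $\nu\ge1$ let $H_{\nu,0}(H)\coloneqq L_2(\R,e^{-2\nu t}\dd t;H)$, with norm $|\cdot|$. The Fourier--Laplace transform $\mathcal L_\nu$, that is, multiplication by $e^{-\nu t}$ followed by the Fourier transform, maps this space unitarily onto $L_2(\R;H)$. It turns $\partial_0$ into multiplication by $z=\nu+i\xi$. For $\sigma\in\R$ the operator $\partial_0^\sigma$ has the symbol $z^\sigma$, and $H_{\nu,\sigma}(H)$ is the space with norm $|\partial_0^\sigma\cdot|$. For $\sigma>0$ the operator $\partial_0^{-\sigma}$ is convolution with
\[
 g_\sigma(t)\coloneqq\chi_{(0,\infty)}(t)\,t^{\sigma-1}/\Gamma(\sigma).
\]
A bounded operator $S$ is \emph{causal} if $\chi_{(-\infty,t]}S=\chi_{(-\infty,t]}S\chi_{(-\infty,t]}$ for all $t$. Sums, products and weak operator limits of causal operators are causal. By the Paley--Wiener theorem, so is every multiplier whose symbol is bounded and analytic on $\{\Re z>0\}$.

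For $0<\gamma<1$ let $W$ be the unitary operator with symbol $(z/|z|)^\gamma$. It is not causal, and it will only be applied to test functions. Since $|\arg z|<\pi/2$, we have $\Re W\ge\cos(\gamma\pi/2)$.

\begin{lem}\label{le:comm}
(a) Let $\theta\in C_c^\infty(\R)$ and $0<s<1$. Then $\theta$ leaves $H_{\nu,s}(H)$ invariant, and the commutators $[\partial_0^s,\theta]$ and $[(\partial_0^s)^*,\theta]$ are bounded in $H_{\nu,0}(H)$.

(b) If $b\colon\R\to L(H)$ is bounded and Lipschitz, then $\|[W,b]\|\le\kappa\nu^{-1/2}\operatorname{Lip}(b)$, where $\kappa$ depends only on $\gamma$.
\end{lem}
\begin{proof}
(a) After transformation, $\theta$ acts by convolution with a Schwartz function, and $\xi\mapsto(\nu\pm i\xi)^s$ is Lipschitz. Now apply Young's inequality.

(b) The weight commutes with $b$, so we may work in $L_2(\R;H)$. A multiplier with symbol $m\in H^2(\R)$ is convolution with some $\check m\in L_1(\R)$. Its commutator with $b$ has norm at most
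$\operatorname{Lip}(b)\int|t\,\check m(t)|\dd t\le\kappa\operatorname{Lip}(b)\|m'\|_{H^1}$,
by the Cauchy--Schwarz inequality. The symbol of $W$ is $m(\xi)=\exp(i\gamma\arctan(\xi/\nu))$, and $\|m'\|_{H^1}\le\kappa\nu^{-1/2}$. Apply the estimate to $m_R=m\,\theta(\cdot/R)$, where $\theta\in C_c^\infty(\R)$ equals $1$ near $0$. As $R\to\infty$, the multipliers converge strongly to $W$, and $m_R'\to m'$ in $H^1$.
\end{proof}

We also need the following form of the Aubin--Lions theorem.

\begin{lem}[{\cite[Chapter III, Theorem 2.2]{Tem}}]\label{le:AL}
Let $V\cpt H$ be Hilbert spaces and $s>0$. A sequence that is bounded in $H_{\nu,0}(V)\cap H_{\nu,s}(H)$ and supported in a fixed bounded interval is relatively compact in $H_{\nu,0}(H)$.
\end{lem}

\section{A functional analytic formulation for time-dependent coefficients}

Let $H_0\coloneqq L_2(\Omega)^d$ and $H_1\coloneqq L_2(\Omega;\C^{d\times d}_{\rm sym})$. Let $\Grad$ be the symmetrized gradient from $H_0$ to $H_1$ with maximal domain, and let $\Grad_0$ be the closure of its restriction to $C_c^\infty(\Omega)^d$. A boundary condition is a closed operator $G$ with $\Grad_0\subseteq G\subseteq\Grad$. This covers Dirichlet, Neumann, mixed and periodic conditions. The operator $G^*$ is a realization of $-\Div$, and $V$ denotes the domain of $G$ with the graph norm. If $\varphi\in C_c^\infty(\Omega)$ and $w\in V$, then $\varphi w$ lies in the domain of $\Grad_0$ and
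\[
 G(\varphi w)=\varphi Gw+\nabla\varphi\odot w,\qquad a\odot b\coloneqq\tfrac12(a\otimes b+b\otimes a).
\]

We treat two cases at once by writing $H_1=L_2(Y;E)$.
\begin{itemize}
\item[(L)] \emph{Local case.} $\Omega$ and $G$ are arbitrary, $Y=\Omega$ and $E=\C^{d\times d}_{\rm sym}$. Densities $\mu$ are multiplications by matrix fields.
\item[(N)] \emph{Non-local case.} $V\cpt H_0$, $Y$ is a single point and $E=H_1$. Densities are arbitrary operators in $L(H_0)$.
\end{itemize}
A \emph{coefficient} is a bounded, weakly measurable map $D\colon\R\times Y\to L(E)$, which acts by multiplication. A \emph{majorant} is a measurable function $k\ge0$ that vanishes on $(-\infty,0)$ and has $[k]_\nu\coloneqq\int e^{-\nu t}k(t)\dd t<\infty$ for large $\nu$. A \emph{kernel with majorant $k$} is a weakly measurable map $K\colon\R^2\times Y\to L(E)$ with $\|K(t,r,y)\|\le k(t-r)$. It acts by
\[
 (K\eta)(t,y)\coloneqq\int_{-\infty}^tK(t,r,y)\eta(r,y)\dd r.
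\]
This operator is causal in $H_{\nu,0}(H_1)$. Its norm is at most $[k]_\nu$, which tends to $0$ as $\nu\to\infty$.

\begin{Def}
Let $q\in[0,1)$, $c\in(0,1]$, and let $k$ be a majorant. A triple $(\mu,D,K)$ of a density, a coefficient and a kernel is \emph{$(q,c,k)$-admissible} if
\begin{enumerate}
\item[(i)] $\mu$ is selfadjoint and $c\le\mu\le1/c$;
\item[(ii)] there is $B\colon\R\to L(H_1)$ with selfadjoint values, $c\le B(t)\le1/c$ and $\operatorname{Lip}(B)\le1/c$, such that
$\|B(t)^{-1/2}D(t)B(t)^{-1/2}-1\|\le q$ for almost every $t$;
\item[(iii)] $K$ has majorant $k$.
\end{enumerate}
\end{Def}

For selfadjoint $D(t)$ the inequality in (ii) means $(1-q)B\le D\le(1+q)B$. With $\M=D+K$ we study the problem
\begin{equation}\label{eq:P}
 \mu\partial_0^2u+G^*T=f,\qquad T=\M(G\partial_0^\alpha u+h),
\end{equation}
where $f\in H_{\nu,0}(H_0)$ and $h\in H_{\nu,0}(H_1)$ are given. The system \eqref{eq:0} is the case $h=0$ and $K=C\partial_0^{-\alpha}$, that is, $K(t,r,y)=C(t,y)g_\alpha(t-r)$.

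Put
\[
 \beta\coloneqq2-\alpha,\qquad s\coloneqq\beta/2,\qquad X\coloneqq H_{\nu,s}(H_0)\cap H_{\nu,0}(V).
\]
We call $(u,T)$ a \emph{solution} of \eqref{eq:P} if $v\coloneqq\partial_0^\alpha u\in X$, $T=\M(Gv+h)$ and
\begin{equation}\label{eq:weak}
 \langle(\partial_0^s)^*w',\mu\partial_0^sv\rangle+\langle Gw',T\rangle=\langle w',f\rangle\qquad(w'\in X).
\end{equation}
This is equivalent to $\mu\partial_0^sv+G^*(g_s*T)=g_s*f$ in $H_{\nu,0}(V')$. Hence a solution that vanishes, together with the data, on a left half-line remains a solution for every larger $\nu$.

\begin{thm}[well-posedness]\label{thm:wp}
Let $\alpha\in(0,1]$ and $q<\sin(\alpha\pi/2)$. There are $\nu_0$ and $\kappa$, depending only on $\alpha,q,c,k$, such that for every $(q,c,k)$-admissible triple and every $\nu\ge\nu_0$ the problem \eqref{eq:P} has a unique solution. It depends causally on $(f,h)$, and
\[
 |\partial_0^{1+\alpha/2}u|+|G\partial_0^\alpha u|+|T|\le\kappa(|f|+|h|).
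\]
\end{thm}

Since $\sin(\alpha\pi/2)=\cos((1-\alpha)\pi/2)$, we can fix $\gamma$ with
\[
 1-\alpha<\gamma<1,\qquad\cos(\gamma\pi/2)>q.
\]
Then $0<\beta-\gamma<1$. From now on $W$ is formed with this $\gamma$. Set
\[
 \delta\coloneqq\frac{c\,(\cos(\gamma\pi/2)-q)}{2(1+9c^{-2})},\qquad
 c_1\coloneqq\frac1{\min\{\delta,\,c\cos((\beta-\gamma)\pi/2)\}},\qquad c_2\coloneqq1+\frac{c_1}\delta.
\]
Let $\MM$ be the set of all causal $\M\in L(H_{\nu,0}(H_1))$ with
\begin{equation}\label{eq:class}
 \Re\langle W\eta,\M\eta\rangle\ge\delta\bigl(|\eta|^2+|\M\eta|^2\bigr)\qquad(\eta\in H_{\nu,0}(H_1)).
\end{equation}
This set is convex and contains the identity, and its elements have norm at most $1/\delta$.

\begin{lem}\label{le:class}
There is $\nu_0=\nu_0(\alpha,q,c,k)$ such that, for $\nu\ge\nu_0$, we have $c_1[k]_\nu\le1/2$ and $D,D+K\in\MM$ for every $(q,c,k)$-admissible triple.
\end{lem}
\begin{proof}
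Write $D=b(1+Z)b$ with $b=B^{1/2}$ and $\|Z\|\le q$. As $B\ge c$, we have $\operatorname{Lip}(b)\le\operatorname{Lip}(B)/(2\sqrt c)$. By Lemma \ref{le:comm}(b),
\begin{align*}
 \Re\langle W\eta,D\eta\rangle&=\Re\langle Wb\eta,(1+Z)b\eta\rangle+\Re\langle[b,W]\eta,(1+Z)b\eta\rangle\\
 &\ge\bigl(c(\cos(\gamma\pi/2)-q)-\kappa\nu^{-1/2}\bigr)|\eta|^2.
\end{align*}
Adding $K$ changes the left-hand side by at most $[k]_\nu|\eta|^2$. So for large $\nu$ both operators satisfy this estimate with the constant $\frac c2(\cos(\gamma\pi/2)-q)$, and both have norm at most $3/c$. This gives \eqref{eq:class}.
\end{proof}

For $\lambda\ge0$ we use on $X$ the norm and the form
\begin{align*}
 |w|_\lambda^2&\coloneqq\lambda|w|^2+|\partial_0^sw|^2+|Gw|^2,\\
 \aaa_\lambda(w',w)&\coloneqq\lambda\langle w',w\rangle+\langle(\partial_0^s)^*w',\mu\partial_0^sw\rangle+\langle Gw',\M Gw\rangle.
\end{align*}
The dual norm on the antidual $X'$ is $|\cdot|_{\lambda,*}$. We identify $f$ and $G^*g$ with the functionals $\langle\cdot,f\rangle$ and $\langle G\,\cdot,g\rangle$. Note that $|G^*g|_{\lambda,*}\le|g|$ and $|f|_{\lambda,*}\le\min\{1,\lambda^{-1/2}\}|f|$.

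\begin{lem}\label{le:LM}
Let $\mu$ satisfy (i), and let $\M\in\MM$ and $\lambda\ge0$. For every $F\in X'$ there is a unique $w\eqqcolon R_\lambda F\in X$ with $\aaa_\lambda(\cdot,w)=F$, and $|w|_\lambda\le c_1|F|_{\lambda,*}$. For $F=f+G^*g$ the map $(f,g)\mapsto(\partial_0^sw,Gw)$ is causal.
\end{lem}
\begin{proof}
$W$ is unitary in $(X,|\cdot|_\lambda)$, and
\begin{equation}\label{eq:sector}
 \Re\bigl((\bar z/|z|)^\gamma z^\beta\bigr)\ge\cos((\beta-\gamma)\pi/2)\,|z|^\beta\qquad(\Re z>0).
\end{equation}
Hence $\Re\aaa_\lambda(Ww,w)\ge c_1^{-1}|w|_\lambda^2$, and the Lax--Milgram lemma gives the first assertion.

For causality put $\M_\theta=1+\theta(\M-1)\in\MM$ for $\theta\in[0,1]$. Let $S_\theta$ be the corresponding map $(f,g)\mapsto(\partial_0^sw,Gw)$. These maps are uniformly bounded. The map $S_0$ has the symbol
\[
 (f,g)\mapsto(z^sw,Gw),\qquad w=(\lambda+z^\beta\mu+G^*G)^{-1}(f+G^*g).
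\]
This symbol is analytic on $\{\Re z>0\}$. It is bounded on $\{\Re z\ge1\}$, by the same coercivity estimate at fixed $z$. Since $\nu\ge1$, the Paley--Wiener theorem shows that $S_0$ is causal. With the causal operator $N=\operatorname{diag}(0,\M-1)$ we have
\[
 S_{\theta'}=S_\theta-(\theta'-\theta)S_\theta NS_{\theta'}.
\]
By a Neumann series, causality passes from $S_\theta$ to $S_{\theta'}$ whenever $|\theta'-\theta|$ is smaller than a fixed number. After finitely many steps we reach $S_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
By Lemmas \ref{le:class} and \ref{le:LM}, the solution is given by $v=R_0(f-G^*\M h)$.
\end{proof}

The same argument shows that \eqref{eq:P} is well-posed and causal for every $\M\in\MM$.

\begin{example}\label{ex:adm}
Each of the following sequences satisfies (ii) with constants independent of $n$ and with some $q<\sin(\alpha\pi/2)$.

(a) $D_n$ is selfadjoint, uniformly bounded, uniformly positive and independent of time. Take $B_n=D_n$ and $q=0$. Uniform equicontinuity in time is also enough; take for $B_n$ a mollification of $D_n$.

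(b) $D_n(t,x)=m_n(t,x)B_n(x)$, where the tensor fields $B_n$ are as in (a) and the $m_n$ are measurable real functions with $\sup_n\|m_n-1\|_\infty<\sin(\alpha\pi/2)$.

(c) $\alpha=1$, and $D_n$ is any coefficient with $\Re D_n\ge c_0>0$ and $\|D_n\|\le1/c_0$. Take $B_n=c_0^{-3}$, for which $\|c_0^3D_n-1\|^2\le1-c_0^4$.
\end{example}

\section{A homogenization theorem and its optimality}

\begin{thm}\label{thm:main}
Let $\alpha\in(0,1]$ and $q<\sin(\alpha\pi/2)$. Let $(\mu_n,D_n,K_n)_n$ be a sequence of $(q,c,k)$-admissible triples in case (L) or (N), and let $\nu\ge\nu_0$ with $\nu_0$ from Lemma \ref{le:class}. Then there are a subsequence (not relabelled), a density $\mu$, a coefficient $D$ and a kernel $K$ with the following properties.
\begin{enumerate}
\item[(a)] $\mu_n\to\mu$ in the weak operator topology. Almost everywhere $\Re D\ge\delta$ and $\|D\|\le1/\delta$. The kernel $K$ has the majorant
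\[
 \tilde k\coloneqq c_2^2\sum_{\ell=0}^\infty c_1^\ell\,k^{*(\ell+1)},
\]
where $k^{*j}$ is the $j$-fold convolution. Moreover $D+K\in\MM$, so the problem \eqref{eq:P} for $(\mu,D+K)$ is well-posed and causal.
\item[(b)] Let $f_n\wto f$ in $H_{\nu,0}(H_0)$ and $h\in H_{\nu,0}(H_1)$, all vanishing on a common half-line $(-\infty,t_0)$. Let $(u_n,T_n)$ solve \eqref{eq:P} for $(\mu_n,D_n+K_n,f_n,h)$, and let $(u,T)$ solve it for $(\mu,D+K,f,h)$. Then
\[
 \partial_0^\alpha u_n\wto\partial_0^\alpha u\ \text{ in }X,\qquad T_n\wto T\ \text{ in }H_{\nu,0}(H_1).
\]
Furthermore $u_n\to u$ and $\partial_0u_n\to\partial_0u$ strongly in $L_2(I\times\Omega')^d$, for all bounded intervals $I$ and all $\Omega'\Subset\Omega$.
\item[(c)] If $V\cpt H_0$, one may take $\Omega'=\Omega$. For $h=0$ and every $\tau>0$, the maps $f\mapsto u_n$ and $f\mapsto\partial_0u_n$ then converge in the operator norm of $L(L_2(0,\tau;H_0))$.
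\item[(d)] Statements (b) and (c) remain true, with the same $D$, if $K_n$ and $K$ are replaced by $0$. In case (L), the subsequence and $(\mu,D,K)$ do not depend on $G$.
\item[(e)] Suppose that $K_n=C_n\partial_0^{-\alpha}$, $\|C_n\|\le1/c$, $k=g_\alpha/c$, and that $C_n,D_n$ are independent of time. Then $D$ is independent of time, and $K=\sum_{\ell\ge0}C^{(\ell)}\partial_0^{-(\ell+1)\alpha}$ with time-independent coefficients satisfying $\|C^{(\ell)}\|\le c_2^2c_1^\ell c^{-\ell-1}$.
\end{enumerate}
\end{thm}

The condition on $q$ cannot be relaxed.

\begin{thm}\label{thm:sharp}
Let $d\ge2$, $\alpha\in(0,1)$ and $\mu=1$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\sin(\alpha\pi/2)<q<1$, with $\Omega\ne\emptyset$ and $G$ arbitrary;
\item[(b)] $q=\sin(\alpha\pi/2)$, with $\Omega=(0,2\pi)^d$ and periodic boundary conditions.
\end{enumerate}
Then there are a constant positive definite tensor $B$, which is a multiple of the identity if $d\ge3$, and real symmetric tensor fields $C_n,D_n$, smooth in $(t,x)$ and periodic in $t$, such that
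\[
 (1-q)B\le D_n\le(1+q)B,\qquad\|C_n\|_\infty\to0,\qquad C_n=0\text{ in case (a)},
\]
and such that the following holds. There are forces $f_n$, vanishing for $t\notin(0,1)$, with $f_n\to0$ in $L_2((0,1)\times\Omega)^d$, for which the solutions $u_n$ of \eqref{eq:0} satisfy
\[
 \|u_n\|_{L_2((0,\tau)\times\Omega)}\to\infty\qquad\text{for every }\tau>0.
\]
In particular, no subsequence of the solution operators converges, even weakly.
\end{thm}

Each single problem in Theorem \ref{thm:sharp} is well-posed: Theorem \ref{thm:wp} applies with $B=D_n$, $q=0$, and with $c$ and $\nu$ depending on $n$.

\begin{rem}
(a) For the law \eqref{eq:0} we may take $k=g_\alpha/c$, and then
\[
 \tilde k(t)=\frac{c_2^2}{c}\,t^{\alpha-1}\sum_{\ell=0}^\infty\frac{(c_1t^\alpha/c)^\ell}{\Gamma((\ell+1)\alpha)}\qquad(t>0).
\]
This is the bound announced after \eqref{eq:lim}. The memory created by homogenization is no more singular than the elastic term.

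(b) The setting of \cite[Theorem 3.1]{W14} is case (N) with Example \ref{ex:adm}(a) and $\alpha\ge1/2$. The power series found there arises from (e) by compressing to the range of $G$ and inverting. Beyond the wider hypotheses, Theorem \ref{thm:main} gives convergence of the whole stress rather than of its projection, and convergence in norm.

The first order system in \cite{W14} has a second datum $Gw_n$, with $w_n\wto w$ in $H_{\nu,0}(V)$. Passing to $u_n+\partial_0^{-1}w_n$ turns it into the force $\mu_n\partial_0w_n$. The solution operators of that system are uniformly bounded and commute with $\partial_0^{-1}$, so one may assume that $(w_n)_n$ is bounded in $H_{\nu,2}(V)$. Then $\mu_n\partial_0w_n\wto\mu\partial_0w$ by Lemma \ref{le:AL}, and (b) applies.

(c) For $\alpha=1$, Example \ref{ex:adm}(c) shows that the Kelvin--Voigt model needs neither symmetry nor any of the regularity in time used in \cite{AKPS,W13}.

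(d) We do not claim that the limit $D$ is symmetric or satisfies (ii) with the same $q$. The property that survives homogenization is \eqref{eq:class}. We also do not know the optimal threshold for $d=1$.
\end{rem}

Theorem \ref{thm:main} is proved in Sections \ref{sec:abs} and \ref{sec:proof}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{An abstract compactness result and the form of the limit}\label{sec:abs}

Let $G_0\coloneqq\Grad_0$ in case (L) and $G_0\coloneqq G$ in case (N). In this section $X$, $\aaa_\lambda$ and $R_\lambda$ are formed with $G_0$, and operators converge in the weak operator topology unless a norm is written. For $\mu$ satisfying (i), $\M\in\MM$ and $\lambda\ge1$, define the causal operator
\begin{equation}\label{eq:Ml}
 \M^\lambda\eta\coloneqq\M(\eta+G_0w),\qquad w\coloneqq-R_\lambda G_0^*\M\eta.
\end{equation}
The function $w$ is a corrector for the strain $\eta$. The term $\lambda w$ in its equation suppresses the macroscopic part and leaves the fine oscillations unaffected.

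\begin{thm}[abstract compactness result]\label{thm:abs}
Let $\mu_n$ satisfy (i), and let $\M_n\in\MM$. Then $\|\M_n^\lambda\|\le1/\delta$. There are a subsequence, integers $\lambda_n\to\infty$, operators $\M^{(\lambda)}$ and $\M\in\MM$ such that, as $n\to\infty$,
\[
 \M_n^\lambda\to\M^{(\lambda)}\ \ (\lambda\in\N),\qquad\M^{(\lambda_n)}\to\M,\qquad\M_n^{\lambda_n}\to\M.
\]
For two sequences of laws, the subsequence and the $\lambda_n$ can be chosen jointly.
\end{thm}
\begin{proof}
Let $w$ be as in \eqref{eq:Ml} for $(\mu_n,\M_n)$. Lemma \ref{le:LM} gives $|w|_\lambda\le c_1|\eta|/\delta$. Testing the equation for $w$ with $Ww$ and using \eqref{eq:sector}, we get
\[
 \Re\langle WG_0w,\M_n^\lambda\eta\rangle=-\lambda\Re\langle Ww,w\rangle-\Re\langle(\partial_0^s)^*Ww,\mu_n\partial_0^sw\rangle\le0.
\]
So \eqref{eq:class}, applied to $\eta+G_0w$, yields
\begin{equation}\label{eq:en}
 \Re\langle W\eta,\M_n^\lambda\eta\rangle\ge\delta\bigl(|\eta+G_0w|^2+|\M_n^\lambda\eta|^2\bigr).
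\end{equation}
In particular $\|\M_n^\lambda\|\le1/\delta$.

The operator ball of radius $1/\delta$ is compact and metrizable in the weak operator topology. By a diagonal argument we may assume $\M_n^\lambda\to\M^{(\lambda)}$ for all $\lambda\in\N$. Choose integers $\lambda_j\to\infty$ such that $(\M^{(\lambda_j)})_j$ converges to some $\M$. Then choose $n_1<n_2<\dots$ such that $\M_{n_j}^{\lambda_j}$ has distance less than $1/j$ from $\M^{(\lambda_j)}$, and relabel. For two sequences, work in the product of two balls.

As a limit of causal operators, $\M$ is causal. For fixed $\eta$, the correctors $w_n$ belonging to $\lambda_n$ tend to $0$ in $H_{\nu,0}(H_0)$, and $(G_0w_n)_n$ is bounded. Hence $G_0w_n\wto0$. Weak lower semicontinuity in \eqref{eq:en} now gives \eqref{eq:class} for $\M$.
\end{proof}

\begin{thm}[form of the limit]\label{thm:str}
In the situation of Theorem \ref{thm:main}, apply Theorem \ref{thm:abs} jointly to $D_n$ and $\M_n=D_n+K_n$, and call the limits $D$ and $\M$. Then $D$ is a coefficient with $\Re D\ge\delta$ and $\|D\|\le1/\delta$, and $K\coloneqq\M-D$ is a kernel with majorant $\tilde k$. Moreover, statement (e) of Theorem \ref{thm:main} holds.
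\end{thm}
\begin{proof}
Let $P_n\coloneqq G_0R_{\lambda_n}G_0^*$, where $R_{\lambda_n}$ and the form $\aaa=\aaa_{\lambda_n}$ belong to the law $(\mu_n,D_n)$ without memory. Then $\|P_n\|\le c_1$, and $1-P_nD_n$ and $1-D_nP_n$ have norm at most $c_2$.

\emph{Step 1: $\|[P_n,\varphi]\|\to0$ for all $\varphi\in C_c(\R\times Y)$.}
First let $\varphi$ be real and either a function of time in $C_c^\infty(\R)$ or, in case (L), a function of space in $C_c^\infty(\Omega)$. For $w,w'\in X$,
\begin{align*}
 \aaa(w',\varphi w)-\aaa(\varphi w',w)
 &=\langle(\partial_0^s)^*w',\mu_n[\partial_0^s,\varphi]w\rangle-\langle[(\partial_0^s)^*,\varphi]w',\mu_n\partial_0^sw\rangle\\
 &\quad+\langle G_0w',D_n(\nabla\varphi\odot w)\rangle-\langle\nabla\varphi\odot w',D_nG_0w\rangle.
\end{align*}
By Lemma \ref{le:comm}(a), each term involves $w$ or $w'$ only through its norm in $H_{\nu,0}(H_0)$. So the right-hand side is bounded by $\kappa\lambda_n^{-1/2}|w'|_{\lambda_n}|w|_{\lambda_n}$. Take $w=R_{\lambda_n}G_0^*g$ and $\tilde w=R_{\lambda_n}G_0^*\varphi g$. Then
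\[
 \aaa(\varphi w',w)-\aaa(w',\tilde w)=\langle\nabla\varphi\odot w',g\rangle.
\]
Adding the two identities and using Lemma \ref{le:LM}, we obtain $|\varphi w-\tilde w|_{\lambda_n}\le\kappa\lambda_n^{-1/2}|g|$. Therefore
\[
 |\varphi P_ng-P_n\varphi g|=|G_0(\varphi w-\tilde w)-\nabla\varphi\odot w|\le\kappa\lambda_n^{-1/2}|g|.
\]
The convergence of the commutators is preserved under products, linear combinations and uniform limits of the functions $\varphi$. This proves the claim.

\emph{Step 2: the instantaneous part.}
We have $D_n^{\lambda_n}=D_n(1-P_nD_n)$. By Step 1, the limit $D$ commutes with $C_c(\R\times Y)$, and hence with $L_\infty(\R\times Y)$. Such an operator is multiplication by a coefficient of the same norm \cite[Section IV.7]{Tak}.

Insert $e^{\pm iRt}\eta$ into \eqref{eq:class} for $D$, and let $R\to\infty$. By dominated convergence, $e^{\mp iRt}We^{\pm iRt}\eta\to e^{\pm i\gamma\pi/2}\eta$. Averaging the two resulting inequalities gives $\cos(\gamma\pi/2)\Re\langle\eta,D\eta\rangle\ge\delta|\eta|^2$. Thus $\Re D\ge\delta$ almost everywhere.

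\emph{Step 3: a series for the memory.}
Let $w$ be the corrector \eqref{eq:Ml} for $\M_n$ and $\lambda_n$, and put $\tilde\eta=\eta+G_0w$. Its equation gives $G_0w=-P_n(D_n\eta+K_n\tilde\eta)$. Hence
\[
 (1+P_nK_n)\tilde\eta=(1-P_nD_n)\eta,\qquad\M_n^{\lambda_n}\eta=D_n^{\lambda_n}\eta+(1-D_nP_n)K_n\tilde\eta.
\]
Since $\|P_nK_n\|\le1/2$, it follows that
\begin{equation}\label{eq:series}
 \M_n^{\lambda_n}-D_n^{\lambda_n}=\sum_{\ell=0}^\infty Q_{n,\ell},\qquad Q_{n,\ell}\coloneqq(-1)^\ell(1-D_nP_n)K_n(P_nK_n)^\ell(1-P_nD_n),
\end{equation}
and the series converges in norm, uniformly in $n$. Along a further subsequence, $Q_{n,\ell}\to Q_\ell$ for every $\ell$. Then $K=\sum_\ell Q_\ell$.

\emph{Step 4: a pointwise bound.}
Let $p\ge0$ be continuous on $\R\times Y$ and zero for all sufficiently negative times. For a bounded sequence $(\eta_n)_n$ in $H_{\nu,0}(H_1)$ we write $(\eta_n)\prec p$ if
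\[
 \limsup_{n\to\infty}\int_{\R\times Y}\psi\,|\eta_n|_E^2\le\int_{\R\times Y}\psi\,p^2\qquad(0\le\psi\in C_c(\R\times Y)).
\]
Convolutions below are taken in time. If $(\eta_n)\prec p$, then:
\begin{enumerate}
\item[(1)] $(A_n\eta_n)\prec ap$, provided $\|A_n\|\le a$ and $\|[A_n,\varphi]\|\to0$ for all $\varphi\in C_c(\R\times Y)$;
\item[(2)] $(K_n\eta_n)\prec k*p$;
\item[(3)] every weak limit $\eta$ of $(\eta_n)_n$ satisfies $|\eta|_E\le p$ almost everywhere.
\end{enumerate}
For (1), use $|\varphi A_n\eta_n|\le a|\varphi\eta_n|+o(1)$ with $\varphi=e^{\nu t}\sqrt\psi$. Statement (3) is weak lower semicontinuity.

For (2), note that $k*p$ is continuous and that $|K_n\eta_n|_E\le k*|\eta_n|_E$. Let $k_R=\chi_{[0,R]}k$ and $p_\epsilon=p+\epsilon$ with $\epsilon>0$. By the Cauchy--Schwarz inequality,
\[
 (k_R*|\eta_n|_E)^2\le(k_R*p_\epsilon)\bigl(k_R*(|\eta_n|_E^2/p_\epsilon)\bigr).
\]
Fubini's theorem gives $\int\psi\,(k_R*|\eta_n|_E)^2\le\int\tilde\psi\,|\eta_n|_E^2$, where
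\[
 \tilde\psi(r,y)\coloneqq\frac1{p_\epsilon(r,y)}\int_\R k_R(t-r)\,\psi(t,y)\,(k_R*p_\epsilon)(t,y)\dd t
\]
belongs to $C_c(\R\times Y)$. So the upper limit is at most
\[
 \int\tilde\psi\,p^2=\int\psi\,(k_R*p_\epsilon)\bigl(k_R*(p^2/p_\epsilon)\bigr)\le\int\psi\,(k_R*p_\epsilon)(k_R*p).
\]
As $\epsilon\to0$, this tends to $\int\psi\,(k_R*p)^2\le\int\psi\,(k*p)^2$. The remainder $(k-k_R)*|\eta_n|_E$ has norm at most $[k-k_R]_\nu\sup_n|\eta_n|$, which tends to $0$ as $R\to\infty$. This proves (2).

Now let $\eta\in C_c(\R\times Y;E)$. The constant sequence satisfies $(\eta)\prec|\eta|_E$. Applying (1) and (2) to the factors in \eqref{eq:series}, and then (3), we find $|Q_\ell\eta|_E\le c_2^2c_1^\ell\,k^{*(\ell+1)}*|\eta|_E$. We sum over $\ell$. Since $[\tilde k]_\nu<\infty$, density gives
\begin{equation}\label{eq:dom}
 |K\eta|_E\le\tilde k*|\eta|_E\quad\text{almost everywhere}\qquad(\eta\in H_{\nu,0}(H_1)).
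\end{equation}

\emph{Step 5: the kernel.}
Fix $a,b\in E$. For bounded intervals $I,J$ and a set $F\subseteq Y$ of finite measure, put
\[
 \Lambda(I\times J\times F)\coloneqq\int_{I\times F}\langle a,K(\chi_{J\times F}b)\rangle_E.
\]
By \eqref{eq:dom}, $K(\chi_{J\times F}b)$ vanishes outside $\R\times F$. So $\Lambda$ is additive in each of $I$, $J$ and $F$, and
\[
 |\Lambda(I\times J\times F)|\le|a|\,|b|\int_{I\times J\times F}\tilde k(t-r)\dd t\dd r\dd y.
\]
Hence $\Lambda$ extends to a functional of norm at most $|a||b|$ on the space $L_1$ of the measure $\tilde k(t-r)\dd t\dd r\dd y$. It therefore has a density $K_{a,b}$ with $|K_{a,b}(t,r,y)|\le|a||b|\tilde k(t-r)$.

Let $a,b$ range over a countable dense $\mathbb Q[i]$-subspace of $E$. Outside one null set, $K_{a,b}(t,r,y)$ is sesquilinear in $(a,b)$, and so it defines an operator $K(t,r,y)$ of norm at most $\tilde k(t-r)$. The integral operator with this kernel agrees with $K$ on the functions $\chi_{J\times F}b$, and hence everywhere.

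\emph{Step 6: time-independent coefficients.}
Under the assumptions of (e), $P_n$ has the continuous symbol
\[
 P_n(z)=G_0R_n(z)G_0^*,\qquad R_n(z)=(\lambda_n+z^\beta\mu_n+G_0^*D_nG_0)^{-1}.
\]
On $\Re z=\nu$, Lemma \ref{le:LM} bounds $P_n(z)$ by $c_1$. It bounds $G_0R_n(z)\colon H_0\to H_1$ and $R_n(z)G_0^*\colon H_1\to H_0$ by $c_1\lambda_n^{-1/2}$. The resolvent identity gives
\[
 \|P_n(z)-P_n(\nu)\|\le\kappa\,|z^\beta-\nu^\beta|/\lambda_n.
\]
Testing with functions whose transforms have compact support, we see that the limits of $D_n^{\lambda_n}$ and $Q_{n,\ell}$ do not change if $P_n$ is replaced by the constant operator $P_n(\nu)$. After this replacement, $D_n^{\lambda_n}$ is independent of time, and $Q_{n,\ell}$ is $\partial_0^{-(\ell+1)\alpha}$ times a time-independent operator of norm at most $c_2^2c_1^\ell c^{-\ell-1}$. Both properties pass to the limit. In case (L), the limit operators commute with $C_c^\infty(\Omega)$ by Step 1, so they are multiplications.
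\end{proof}

\begin{example}
In case (L), let $D_n$ and $C_n$ depend on time only, with weak-$*$ limits $\bar D$ and $\bar C$, and let $K_n=C_n\partial_0^{-\alpha}$. For smooth, compactly supported $\eta$, the sequence $(G_0^*\M_n\eta)_n$ is bounded in $H_{\nu,0}(H_0)$. Hence $|(\M_n^\lambda-\M_n)\eta|\le\kappa\lambda^{-1/2}$, and $\M=\bar D+\bar C\partial_0^{-\alpha}$. Oscillations in time alone create no additional memory.
\end{example}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

Pass to a subsequence such that $\mu_n\to\mu$ in the weak operator topology and Theorems \ref{thm:abs} and \ref{thm:str} apply. Then $\mu$ is a density satisfying (i), and (a) and (e) hold. In case (L), this construction involves only $\Grad_0$. It remains to prove (b) and (c). The argument below applies equally to $\M_n=D_n+K_n$ and to $\M_n=D_n$, so it also gives (d).

\emph{Step 1: compactness.}
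By Theorem \ref{thm:wp}, $v_n\coloneqq\partial_0^\alpha u_n$ is bounded in $X$, $T_n$ is bounded in $H_{\nu,0}(H_1)$, and both vanish for $t<t_0$. Take any subsequence along which $v_n\wto v$ and $T_n\wto T$. We show that $(\partial_0^{-\alpha}v,T)$ solves the limit problem. Uniqueness then gives convergence of the whole sequence.

Let $\varphi\in C_c^\infty(\Omega)$ be real in case (L), and let $\varphi=1$ in case (N). Fix $t_1>t_0$, and write $\chi=\chi_{(-\infty,t_1]}$ and $r_n=v_n-v$. Choose $\theta\in C_c^\infty(\R)$ equal to $1$ on $[t_0,t_1]$.

By Lemma \ref{le:comm}(a), $\theta\varphi r_n$ is bounded in $H_{\nu,s}(H_0)$. It is also bounded in $H_{\nu,0}(V_0)$ for a space $V_0\cpt H_0$. In case (N) take $V_0=V$. In case (L) take $V_0=H_0^1(\Omega')^d$ with $\operatorname{spt}\varphi\subseteq\Omega'\Subset\Omega$, by Korn's first inequality and Rellich's theorem. Lemma \ref{le:AL} and interpolation give $\theta\varphi r_n\to0$ in $H_{\nu,\sigma}(H_0)$ for all $\sigma<s$. Since $(1-\theta)r_n$ vanishes for $t<t_1$, we obtain
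\begin{equation}\label{eq:strong}
 \chi\varphi\,\partial_0^\sigma r_n\to0\quad\text{in }H_{\nu,0}(H_0)\qquad(\sigma<s).
\end{equation}
The values $\sigma=-\alpha$ and $\sigma=1-\alpha$ give the strong convergence in (b). If $V\cpt H_0$, then \eqref{eq:strong} holds with $\varphi=1$ in either case.

\emph{Step 2: the balance of momentum.}
By \eqref{eq:strong} with $\sigma=0$, we have $\langle\mu_n\psi,v_n\rangle\to\langle\mu\psi,v\rangle$ for all $\psi\in C_c^\infty(\R\times\Omega)^d$. As $(\mu_nv_n)_n$ is bounded in $H_{\nu,s}(H_0)$, it converges weakly to $\mu v$ in that space. So \eqref{eq:weak} passes to the limit.

\emph{Step 3: the constitutive relation.}
Fix $\lambda\in\N$. Let $X_0$, $\aaa_\lambda$ and $R_\lambda$ be formed with $G_0$, $\mu_n$ and $\M_n$. Put
\[
 y_n\coloneqq\varphi r_n\in X_0,\qquad\eta\coloneqq\varphi(Gv+h),\qquad\eta_n\coloneqq\eta-\nabla\varphi\odot r_n.
\]
Since $\M_n$ commutes with $\varphi$, we have $\varphi T_n=\M_n(\eta_n+G_0y_n)$. Testing the equation for $v_n$ with $\varphi w'$, where $w'\in X_0$, gives
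\[
 \aaa_\lambda(w',y_n)=-\langle G_0w',\M_n\eta_n\rangle+\lambda\langle w',y_n\rangle+F_n(w'),
\]
where
\[
 F_n(w')\coloneqq\langle w',\varphi f_n-T_n\nabla\varphi\rangle-\langle(\partial_0^s)^*w',\mu_n\partial_0^s(\varphi v)\rangle.
\]
By the definition \eqref{eq:Ml}, it follows that
\begin{equation}\label{eq:key}
 \varphi T_n=\M_n^\lambda\eta_n+\lambda\M_nG_0R_\lambda y_n+\M_nG_0R_\lambda F_n.
\end{equation}
By Plancherel's theorem,
\[
 \sup_n|F_n|_{\lambda,*}\le\epsilon(\lambda)\coloneqq\kappa\lambda^{-1/2}+\frac1c\Bigl\|\frac{|z|^{2s}}{(\lambda+|z|^{2s})^{1/2}}\,\mathcal L_\nu(\varphi v)\Bigr\|_{L_2}.
\]
As $\varphi v\in H_{\nu,s}(H_0)$, dominated convergence shows that $\epsilon(\lambda)\to0$ as $\lambda\to\infty$.

Multiply \eqref{eq:key} by $\chi$ and let $n\to\infty$ with $\lambda$ fixed. By \eqref{eq:strong}, $\chi y_n\to0$ and $\chi\eta_n\to\chi\eta$ strongly. The operators $\M_n^\lambda$ and $\M_nG_0R_\lambda$ are causal and uniformly bounded. So the first term on the right converges weakly to $\chi\M^{(\lambda)}\eta$, and the second tends to $0$. Hence
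\[
 |\chi(\varphi T-\M^{(\lambda)}\eta)|\le c_1\epsilon(\lambda)/\delta.
\]
Now let $\lambda$ run through the sequence $(\lambda_n)_n$. This gives $\chi\varphi T=\chi\M\eta$. By Theorem \ref{thm:str}, $\M$ commutes with $\varphi$. Since $t_1$ and $\varphi$ are arbitrary, $T=\M(Gv+h)$. This proves (b).

\emph{Step 4: convergence in norm.}
Let $V\cpt H_0$. Let $S_n$ be either of the maps in (c), with $f$ extended by zero, and let $S$ be the corresponding map for the limit problem. We have shown that $f_n\wto f$ implies $S_nf_n\to Sf$, also along subsequences. Step 1 applied to the limit problem shows that it implies $Sf_n\to Sf$ as well. If $\|S_n-S\|\not\to0$, there are unit vectors $f_n$ with $|S_nf_n-Sf_n|$ bounded below along a subsequence. A weakly convergent subsequence of these gives a contradiction. This proves (c).\qed

\section{The proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

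We first write down a growing, circularly polarized wave together with its stress, and then choose the coefficients so that the constitutive relation holds. Circular polarization keeps the strain away from zero.

\emph{Step 1: two algebraic facts.}
For $d\ge3$ let $B=2$ and $b=e_2+ie_3$. For $d=2$ let $B$ double the off-diagonal entries of a matrix, and let $b=e_1+ie_2$. Put $\eps_0=e_1\odot b$ and $|\eta|_B^2=\langle\eta,B\eta\rangle$. In both cases, direct computation gives
\begin{equation}\label{eq:null}
 (B\eps_0)e_1=b,\qquad|\Re(a\eps_0)|_B=|\Re(ab)|=|a|\quad(a\in\C).
\end{equation}

Next, endow the real symmetric matrices with the scalar product of $|\cdot|_B$. Given $\eta\ne0$ and $\eta'$, write $\hat\eta=\eta/|\eta|_B$ and $\eta'/|\eta|_B=p\hat\eta+w$ with $w\perp\hat\eta$. With tensor products taken in this scalar product, define
\[
 Z(\eta,\eta')\coloneqq p\,(2\hat\eta\otimes\hat\eta-1)+\hat\eta\otimes w+w\otimes\hat\eta.
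\]
This map is selfadjoint, sends $\eta$ to $\eta'$, and has norm $(p^2+|w|_B^2)^{1/2}=|\eta'|_B/|\eta|_B$. It depends smoothly on $(\eta,\eta')$ and is unchanged if both arguments are multiplied by the same positive number. The tensor $BZ$ is symmetric, and $-qB\le BZ\le qB$ if $|\eta'|_B\le q|\eta|_B$.

\emph{Step 2: the wave.}
Let $z_0=i\cos(\alpha\pi/2)^{1/\beta}$. Then
\[
 \zeta_0\coloneqq-z_0^\beta=\cos(\alpha\pi/2)e^{-i\alpha\pi/2},\qquad|\zeta_0-1|=\sin(\alpha\pi/2).
\]
Let $n$ be a large integer and $\omega=n^{2/\beta}$.

In case (a) we may assume $\{|x|\le r\}\subseteq\Omega$ for some $r>0$. Fix a non-real $z_*$ near $z_0$ with $\Re z_*>0$ and $|1+z_*^\beta|<q$, and set
\[
 z=\omega z_*,\qquad\rho(x)=\exp(-\sqrt n\,|x|^2).
\]
In case (b) set
\[
 z=\omega z_0+\omega^{(1-\alpha)/2},\qquad\rho=1.
\]
In both cases let $\sigma=\Re z$, $\zeta=-z^\beta/n^2$ and $\Phi(t,x)=\rho(x)e^{zt+inx_1}$, and define
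\[
 \Sigma\coloneqq\Re(\Phi B\eps_0),\qquad U\coloneqq\Re\bigl(z^{-2}\Div(\Phi B\eps_0)\bigr).
\]
Then $\partial_0^2U=\Div\Sigma$. For smooth functions that decay exponentially at $-\infty$ we read $\partial_0^\alpha w$ as $g_{1-\alpha}*w'$, so that $\partial_0^\alpha e^{zt}=z^\alpha e^{zt}$. By \eqref{eq:null}, uniformly for $x$ in bounded sets,
\begin{equation}\label{eq:asym}
\begin{aligned}
 U&=\Re\bigl(inz^{-2}\Phi\,(b+O(n^{-1/2}))\bigr),\\
 \eta\coloneqq\partial_0^\alpha\Grad U&=\Re\bigl(\zeta^{-1}\Phi\,(\eps_0+O(n^{-1/2}))\bigr).
\end{aligned}
\end{equation}
In case (b) the error terms vanish, and $\Grad U=\Re(z^{-\alpha}\zeta^{-1}\Phi\eps_0)$.

\emph{Step 3: the coefficients.}
In case (a), \eqref{eq:null} and \eqref{eq:asym} give
\[
 \frac{|B^{-1}\Sigma-\eta|_B}{|\eta|_B}=|\zeta-1|+O(n^{-1/2})\le q
\]
for large $n$, because $\zeta=-z_*^\beta$. Choose $\psi_1\in C_c^\infty(\Omega)$ with $0\le\psi_1\le1$ and $\psi_1=1$ for $|x|\le r$. Put
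\[
 D_n\coloneqq B+\psi_1BZ(\eta,B^{-1}\Sigma-\eta),\qquad C_n\coloneqq0.
\]

In case (b), we have $B^{-1}\Sigma=\eta+\eta'+\eta''$ with
\[
 \eta'=\Re\bigl((\zeta_0-1)\zeta^{-1}\Phi\eps_0\bigr),\qquad\eta''=\Re\bigl((\zeta-\zeta_0)\zeta^{-1}\Phi\eps_0\bigr).
\]
Put
\[
 D_n\coloneqq B+BZ(\eta,\eta'),\qquad C_n\coloneqq BZ(\Grad U,\eta'').
\]
By \eqref{eq:null}, $|\eta'|_B=q|\eta|_B$. Since $|\zeta-\zeta_0|=O(\sigma/\omega)$,
\[
 \|C_n\|_\infty\le\kappa|\zeta-\zeta_0||z|^\alpha=O(\omega^{-(1-\alpha)/2})\to0.
\]

In both cases $(1-q)B\le D_n\le(1+q)B$, and $\Sigma=D_n\eta+C_n\Grad U$ holds for $|x|\le r$ in case (a) and everywhere in case (b). By the scaling invariance of $Z$, the real factor $|\Phi|$ drops out of the coefficients. They are therefore smooth and periodic in $t$, and their first spatial derivatives are $O(n)$. In case (b) they are also $2\pi$-periodic in $x$.

\emph{Step 4: cutting off.}
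In case (a) choose $\psi\in C_c^\infty(\{|x|<r\})$ with $\psi=1$ for $|x|\le r/2$, and let $N_n=r^2\sqrt n/4$. In case (b) let $\psi=1$ and $N_n=\sqrt\sigma$. In both cases $N_n$ is a constant times a positive power of $n$, and $\tau_n\coloneqq N_n/\sigma\to0$.

Let $\theta(t)=\theta_0(\sigma t)$, where $\theta_0$ is smooth, vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. With
$Lu\coloneqq\partial_0^2u-\Div(C_n\Grad u+D_n\partial_0^\alpha\Grad u)$, set
\[
 \tilde u\coloneqq\theta\psi U,\qquad\tilde f\coloneqq L\tilde u=L(\psi U)-L((1-\theta)\psi U).
\]
The function $\tilde u$ is smooth, vanishes for $t\le0$ and satisfies the boundary condition, and so does its stress. Hence it solves \eqref{eq:P} with force $\tilde f$ for all large $\nu$.

We claim that $|\tilde f|\le n^\kappa$ on $(0,\tau_n)\times\Omega$, for large $n$ and with $\kappa$ independent of $n$. The term $L(\psi U)$ vanishes in case (b). In case (a) it is supported in $r/2\le|x|\le r$, where it is bounded by $n^\kappa e^{\sigma t-N_n}$. For the other term, let $w=(1-\theta)e^{zt}$. Then
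\[
 |w^{(j)}(t)|\le\kappa|z|^je^{\sigma t}\chi_{(-\infty,1/\sigma]}(t)\qquad(j=0,1,2).
\]
Splitting $g_{1-\alpha}$ at $t=1$ gives $|\partial_0^\alpha w|\le\kappa(\|w'\|_\infty+\|w'\|_{L_1})\le\kappa|z|$ on $\R$. All spatial derivatives that occur are bounded by powers of $n$. This proves the claim.

On the other hand, for $\tau_n-1/\sigma<t<\tau_n$ and $x\in\Omega$ with $|x|<n^{-1/4}$, we have $\theta\psi=1$, and \eqref{eq:null} and \eqref{eq:asym} give $|U|\ge\frac12n|z|^{-2}e^{N_n-2}$. Hence
\[
 \|\tilde u\|_{L_2((0,\tau_n)\times\Omega)}\ge n^{-\kappa}e^{N_n}.
\]
Finally let $f_n\coloneqq e^{-N_n/2}\chi_{(0,\tau_n)}\tilde f$. This force has spatial support in a fixed bounded set, so $f_n\to0$ in $L_2$. By causality, the solution $u_n$ equals $e^{-N_n/2}\tilde u$ on $(0,\tau_n)$. Its norm there is at least $n^{-\kappa}e^{N_n/2}$, which tends to infinity. Since $\tau_n\to0$, the proof is complete.\qed

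\end{document}
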